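\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the probability of winning Cayley's game of Mousetrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the card game Mousetrap, introduced by Cayley in 1857, for a uniformly shuffled deck of $n$ cards. We show that the probability of winning decays exponentially in $n$, and no faster. It is at most $0.96^n$ for large $n$. It is at least $(1-1/\e-o(1))^n$, which is the value predicted by treating the successive turns as independent. For the lower bound we play the game backwards, and use a small reserve of low cards to bring in the other cards in a prescribed order.
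\end{abstract}

\section{Introduction}

\subsection{The game of Mousetrap}

Cayley \cite{C57,C78} describes the following game. Cards numbered $1,\dots,n$ are laid out in a circle. The player goes round the circle from a given card, counting $1,2,3,\dots$ When the number called is the number on the card, this card is discarded, and a new turn begins with the count $1$ at the next card. The game is won if all the cards are discarded, and lost if the count reaches $n+1$. We denote by $H_n$ the number of cards discarded from a uniformly random arrangement, and we set
\[p_n:=\PP(H_n=n).\]

Cayley asks for the number of arrangements leading to each outcome. Steen \cite{St}, Mundfrom \cite{Mu} and Spivey \cite{Sp} obtain exact formulas concerning the first few discards. Guy and Nowakowski \cite{GN} study the winning arrangements and the orders in which they discard the cards, called \textbf{reformed permutations}. The subject forms Section E37 of Guy's collection of unsolved problems \cite{G}. Bersani \cite{B} reports extensive enumerations and simulations. To our knowledge, no exponential upper or lower bound for $p_n$ has been proved.

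There is a natural guess. The first turn succeeds when the arrangement has a fixed point, which has probability $1-1/\e+o(1)$. If the remaining cards were reshuffled after each turn, one would expect $p_n=(1-1/\e+o(1))^n$. In the real game, however, every turn rules out a position for each card smaller than the one discarded. After a linear number of turns, the conditional law of the remaining cards is far from uniform.

\subsection{Main results and outline of the paper}

Our main result is that the guess is correct as a lower bound.

\begin{theorem}\label{thm:lower}
\[\liminf_{n\to\infty}p_n^{1/n}\geq 1-\frac1\e.\]
Equivalently, there are at least $n!\,(1-1/\e-o(1))^n$ reformed permutations of size $n$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For all integers $1\leq t\leq n/5$,
\begin{equation}\label{eq:upper}
\PP(H_n\geq t)\leq\prod_{j=0}^{t-1}\left(1-\Big(1-\frac1{n-4j-2}\Big)^{n-j}\right).
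\end{equation}
In particular, $p_n\leq 0.96^n$ for all large $n$.
\end{theorem}

\begin{remark}
Together the two theorems show that $\log(1/p_n)$ has order exactly $n$. They do not determine the exponential rate. We conjecture that $p_n^{1/n}\to1-1/\e$, but we obtain a matching upper bound only for the early part of the game: by \eqref{eq:upper}, $\PP(H_n\geq t)\leq(1-1/\e+o(1))^t$ when $t=o(n)$.
\end{remark}

Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}, a switching argument of the kind used to count Latin rectangles \cite{GM}. In Section~\ref{sec:back} we reverse the game. Rebuilding a deck from its discards was Cayley's original question, and this point of view is also used in \cite{B}. Section~\ref{sec:tool} gives our main tool, which inserts prescribed cards into almost any deck with the help of a few reserved ones. Setting aside such a reserve is in the spirit of the absorbing method \cite{RRS}. We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

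\section{The first turns of the game. Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $j<n/5$, and condition on the ordered list of the first $j$ discards. This determines the places of these cards and the starting point of each of the first $j+1$ turns. The other $n-j$ cards are assigned to the other places by a bijection which is uniform among those avoiding a set $F$ of forbidden pairs (card, place). Each past turn forbids at most one place for a given card. It forbids at most two cards for a given place, since the count goes round the circle at most twice.

For each remaining card $v$, let $x(v)$ be the place at which the number $v$ would be called in the next turn. We treat these cards one at a time. We condition on $v$ not being at $x(v)$, which amounts to adding $(v,x(v))$ to $F$.

When $v$ is treated, consider an admissible bijection with $v$ at $x(v)$. We may exchange $v$ with another card $w$, unless the place of $w$ is forbidden for $v$ or $x(v)$ is forbidden for $w$. This leaves at least
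\[(n-j-1)-j-(2j+2)=n-4j-3\]
exchanges. Each bijection so obtained arises only once, because $w$ is then the card at $x(v)$. Hence the conditional probability that $v$ is at $x(v)$ is at most $1/(n-4j-2)$. The turn therefore fails with probability at least $(1-1/(n-4j-2))^{n-j}$, which gives \eqref{eq:upper}.

It follows that $\limsup \frac1n\log p_n\leq-\int_0^{1/5}f(x)\,\mathrm{d}x$, where
\[f(x):=-\log\left(1-\exp\Big(-\frac{1-x}{1-4x}\Big)\right).\]
This function is positive and decreasing. Its values at $1/40,\dots,7/40$ exceed $0.41$, $0.36$, $0.31$, $0.25$, $0.19$, $0.12$ and $0.06$ respectively. So the integral exceeds $0.0425$, whereas $-\log 0.96<0.041$. \qed

\section{Playing the game backwards}\label{sec:back}

A \textbf{deck} of size $k$ is a set of $k$ cards from $\{1,\dots,n\}$ with a bijection $\pi$ onto $\{1,\dots,k\}$, the position $1$ being counted first. A card $d$ is \textbf{matched} if $\pi(d)\equiv d\pmod k$. A turn discards the smallest matched card.

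To \textbf{insert} a new card $c$ into a deck of size $k-1$ is to form the deck
\[\pi'(c)\equiv c,\qquad \pi'(d)\equiv\pi(d)+c \pmod k .\]
This is the only deck in which $c$ is matched and from which discarding $c$ leaves $\pi$. The insertion is \textbf{legal} if no smaller card is matched, that is, if
\begin{equation}\label{eq:legal}
\pi(d)+c\not\equiv d\pmod k\qquad\text{for every card $d<c$ of the deck.}
\end{equation}
A sequence of legal insertions starting from the empty deck is recovered from the resulting deck by playing the game. Consequently:
\begin{itemize}
\item distinct legal sequences give distinct decks;
\item $n!\,p_n$ is the number of legal sequences of length $n$.
\end{itemize}

It will be convenient to keep the cards almost still and to move a pointer. Cut the circle somewhere, and give the cards \textbf{coordinates} $X(d)\in\{1,\dots,k\}$ increasing against the direction of counting. Define the \textbf{pointer} $P\in\{0,\dots,k-1\}$ by $\pi(d)\equiv P+1-X(d)$. An insertion of $c$ which brings the size to $k$ then reads
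\begin{equation}\label{eq:move}
X'(c)=P+1,\qquad X'(d)=X(d)+\mathbf 1_{X(d)>P},\qquad P'\equiv P+c\pmod k.
\end{equation}
We say that $c$ is \textbf{placed} at $P$ and that the pointer \textbf{lands} at $P'$. The \textbf{trap} of a card $d$ in a deck of size $k$ is
\[z(d):=(X(d)+d-1)\bmod k .\]
A card is matched exactly when the pointer is on its trap. Thus an insertion is legal if and only if, in the new deck, the pointer is not on the trap of a smaller card.

From now on we fix $\eps\in(0,10^{-5})$ and take $n$ large in terms of $\eps$. We set
\[W:=\eps n,\qquad k_*:=\lceil\eps n\rceil,\qquad \eps_*:=\eps\log(1/\eps).\]
The cards $c\leq W$ form the \textbf{reserve}. The letter $C$ denotes absolute constants, whereas the constants in $O(\cdot)$ may depend on $\eps$. The next two lemmas deal with the beginning and the end of a legal sequence. They are proved in the Appendix.

\begin{lem}\label{lem:open}
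There are at least $(\eps n/11)^{k_*}$ legal sequences of length $k_*$ which use no reserve card.
\end{lem}

\begin{lem}\label{lem:close}
Suppose that a deck consists of all the cards larger than $W$ and of at most $W/200$ cards from $(W/4,W]$. If $M$ cards are missing, then they can be legally inserted in at least $n^M\e^{-C\eps_*n}$ orders.
\end{lem}

\section{Inserting prescribed cards}\label{sec:tool}

We choose constants, all depending only on $\eps$, in the following order. Let $q:=\lceil10/\eps\rceil$. Take an integer $r$ so large that
\[\beta:=\frac{3q}{r}\leq10^{-5}\eps^2\qquad\text{and}\qquad\Big(\frac{\eps^2}{200}\Big)^q\geq\e^{-\eps r}.\]
Set
\[\tau:=\frac{\e^{-2r}}{20(r+2)},\qquad\eta:=\frac{\eps^2\tau}{2000(r+1)}.\]
Finally, let $\ell$ be an integer which is sufficiently large in terms of these constants, and set
\[m:=\ell^2,\qquad\delta:=\ell^{-4},\qquad S:=q\ell^3,\qquad T:=\ell^8,\qquad K:=S+T(q+r).\]

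\subsection{Regular decks}

Consider a deck of size $k\in[\eps n,n]$, cut so that $P=0$. For $0\leq a\leq m$, the \textbf{zone} $Z_a$ consists of the $\lceil\delta n\rceil$ consecutive integers starting at $\lfloor(a+\frac12)k/(m+1)\rfloor$. For $1\leq a\leq m$, the \textbf{segment} $I_a$ consists of the cards whose coordinates lie between $Z_{a-1}$ and $Z_a$, at distance more than $\delta n$ from both. Each segment has at most $k/m$ cards, and at most $5n/m$ cards lie in no segment.

A \textbf{stretch} is a strictly increasing map $\varphi:\{1,\dots,k\}\to\{1,\dots,k'\}$ with $k\leq k'\leq k+K$. Two distinct cards $d,d'$ of the same segment are \textbf{partners} for $\varphi$ if $\varphi(X(d))+d$ and $\varphi(X(d'))+d'$ are within distance $\ell$ modulo $k'$. The deck is \textbf{regular} if, for every stretch, at most $\eta n$ cards have a partner.

\begin{lem}\label{lem:regular}
At most $\e^{-10n}n^k$ decks of size $k$ are not regular.
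\end{lem}

\begin{proof}
Fix one of the $n^{O(1)}$ stretches, and suppose that more than $\eta n$ cards have a partner. Order the cards by coordinate. Two cards with no earlier partner are not partners of each other, so any card is a partner of at most two of them. Hence at least $\eta n/3$ cards have an earlier partner.

Choose the set of coordinates of these cards, in at most $2^n$ ways, and then choose all the cards in order. A card with an earlier partner has at most $(k/m)(2\ell+1)\lceil n/k'\rceil\leq6n/\ell$ possible values. The number of decks to be counted is therefore at most
\[n^{O(1)}\,2^n\,n^k\,(6/\ell)^{\eta n/3},\]
which is small enough when $\ell$ is large.
\end{proof}

\subsection{Batches}

A \textbf{block} is a list of between $1$ and $r$ cards larger than $W$. Given $t\leq T$ blocks, a \textbf{batch} is a sequence of insertions of the following form:
\begin{itemize}
\item first, $S$ cards from $(W/4,W/2]$, called \textbf{shifting} cards;
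\item then, for each block in turn, $q$ cards from $(W/2,W]$, called \textbf{steering} cards, followed by the cards of the block in their order.
\end{itemize}
The size $\kappa$ of the deck just before a given block does not depend on the choice of the reserve cards. The block is \textbf{non-resonant} if every sum of one or more consecutive cards of the block is at distance more than $\sqrt n$ from $\kappa\Z$.

\begin{prop}\label{prop:batch}
Let $D$ be a regular deck of size $k\geq\eps n$. Suppose that it has at most $\beta n$ reserve cards, of which at most $\delta n/11$ are less than or equal to $W/2$. Let $t\leq T$ non-resonant blocks be given, made of distinct cards outside $D$. Then the number of legal batches with these blocks is at least
\[n^{S+qt}\,(\delta/4)^S\,\e^{-4\eps rt}\,\exp\Big(-\sum_v\frac{\#\{d\in D:\ d<v\}}{k}\Big),\]
where $v$ runs over the cards of the blocks.
\end{prop}

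The shifting cards will translate the segments by independent random amounts. The steering cards will then rotate each block into a position where it avoids all the traps. We use McDiarmid's inequality \cite{McD}: if $Y$ is a function of independent variables, and changing the $a$-th variable changes $Y$ by at most $t_a$, then $\PP(Y\leq\E Y-x)\leq\exp(-2x^2/\sum_at_a^2)$ for $x>0$.

\subsection{Proof of Proposition~\ref{prop:batch}}

The cards of $D$ are called \textbf{old}. We regard pointers and traps as points of the circle $\R/k\Z$. A batch has at most $K=O(1)$ insertions, and $n/k=O(1)$. So we have the following fact throughout the batch.

\begin{itemize}
\item[$(*)$] Inserting $c$ moves the pointer by $c+O(1)$. The trap of an old card stays within $O(1)$ of its trap in $D$. The trap of a new card stays within $O(1)$ of the point where the pointer landed when this card was inserted.
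\end{itemize}

\subsubsection{Shifting the segments}

Since $qW/10\geq k$, any point of the circle can be reached from any other in exactly $q$ steps with lengths in $[0.3W,0.4W]$. Starting from $0$, travel in this way $\ell$ times to each of $Z_1,\dots,Z_m$, and replace every intermediate stop by the nearest of these zones. This gives a route with $qm\ell=S$ visits, in which each of $Z_1,\dots,Z_m$ is visited at least $\ell$ times.

For $\xi\in\{0,\dots,\ell-1\}^m$, the \textbf{route $\xi$} is obtained by redirecting, for each $a$, the first $\xi_a$ original visits to $Z_a$ towards $Z_{a-1}$. The last visit is never redirected, and we call its zone $Z^*$. All these adjustments change the length of a step by at most $10n/m<W/20$. Hence any choice of landing points in the successive zones corresponds to card values in $(W/4,W/2]$.

Redirecting a visit from $Z_a$ to $Z_{a-1}$ moves one new card from above $I_a$ to below $I_a$. It does not move it across any other segment. Thus, compared with the route $0$, the route $\xi$ increases the coordinate of every card of $I_a$ by exactly $\xi_a$.

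\subsubsection{Plans}

Let $h:=\lfloor\sqrt n\rfloor$. A \textbf{cell} is a set of integers $[ih,(i+1)h)\subset[0,k)$ with $i\in\Z$. Fix $P\in Z^*$. A \textbf{plan} starting at $P$ prescribes, for each steering card, the cell in which the pointer must land.

With a plan we associate a \textbf{reference run}, in which the reserve cards are blank and legality is ignored. The pointer follows the route $0$, through fixed points of the zones, and ends this route at $P$. After each steering card it is put at the left end of the prescribed cell. The cards of the blocks are inserted according to \eqref{eq:move}. The reference run does not depend on $\xi$.

We build a family of plans block by block. Suppose that the plan has been chosen for the earlier blocks, and let $(v_1,\dots,v_{r'})$ be the next block. Set
\[\sigma_i:=v_1+\dots+v_i\quad(0\leq i\leq r'),\qquad U:=\sum_{i=1}^{r'}\frac{\#\{d\in D:\ d<v_i\}}{k}\leq r .\]
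A \textbf{threat} to a cell $Q$ is a pair $(d,i)$ with $0\leq i\leq r'$, where $d$ is an old card whose trap in $D$ lies in $Q+\sigma_i$ modulo $k$. We also require $d<v_i$ if $i\geq1$, and $d\leq W$ if $i=0$.

The total number of threats to all the cells is at most $kU+\beta n\leq k(U+1)$. Call a cell \textbf{light} if it has at most $h(U+\eps r)$ threats. By Markov's inequality, a proportion at least $\eps/2$ of the cells are light. So some arc $J$ of length $W/10$ contains at least $\eps^2n/(40h)$ light cells.

Join the current reference pointer to the centre of $J$ by $q$ steps with lengths in $[0.7W,0.8W]$. We choose the next $q$ cells one after the other, inside the arcs of length $W/10$ centred at the stops. The reference pointer then moves by amounts $c\in[0.6W-O(1),0.9W+O(1)]$. Each cell $Q$ is required to satisfy:
\begin{itemize}
\item[(a)] at most $h/8$ old reserve cards have a value within $h$ of the corresponding amount $c$;
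\item[(b)] at most $h/8$ old reserve cards have their trap in $D$ within distance $h$ of $Q$.
\end{itemize}
A card is counted for at most three cells in (a), and at most four in (b). These conditions thus exclude at most $56\beta n/h\leq\eps^2n/(1000h)$ cells at each step.

Once the first $q-1$ cells are chosen, we know where all $q$ steering cards are placed in the reference run. The coordinates of the old cards at that moment define a stretch. Call an old card \textbf{exceptional} in each of the following cases:
\begin{itemize}
\item it lies in no segment;
\item it has a partner for this stretch;
\item its coordinate in $D$ is within $2h$ of a point where the reference run has already placed a steering card or a card of a block.
\end{itemize}
Call it \textbf{ordinary} otherwise, and use the same words for its threats. Since $D$ is regular, there are at most $5n/m+\eta n+O(h)\leq2\eta n$ exceptional cards. The last cell $Q\subset J$ must also satisfy:
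\begin{itemize}
\item[(c)] $Q$ is light and has at most $\tau h$ exceptional threats;
\item[(d)] the reference pointers $P_0,\dots,P_{r'}$ lie in $[2h,k-2h]$, where $P_0$ is the left end of $Q$ and $P_i$ is the pointer after $v_i$.
\end{itemize}
At most $2(r+1)\eta n/(\tau h)=\eps^2n/(1000h)$ cells have more than $\tau h$ exceptional threats, and (d) excludes $O(1)$ cells. Hence there are at least $\eps^2n/(50h)$ choices for each of the $q$ cells. For each $P$ we have obtained a family of at least
\begin{equation}\label{eq:plans}
\Big(\frac{\eps^2n}{50h}\Big)^{qt}
\end{equation}
plans, which does not depend on $\xi$.

\subsubsection{Free landing points}

Fix a plan and one of its blocks, with the above notation. Let $z_i(d)$ be the reference trap of $d$ at the moment when the reference pointer is $P_i$. Let $Q^\circ$ be the set of points of $Q$ at distance more than $\sqrt h$ from its ends. We say that the segment $I_a$ \textbf{blocks} $y\in Q^\circ$ if some ordinary threat $(d,i)$ to $Q$, with $d\in I_a$, satisfies
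\begin{equation}\label{eq:block}
z_i(d)+\xi_a=P_i+(y-P_0).
\end{equation}
The point $y$ is \textbf{free} if no segment blocks it. Set
\[\mu:=\e^{-U-3\eps r}\geq\e^{-2r}.\]

\begin{lem}\label{lem:free}
If $\xi$ is uniformly distributed, then with probability at least $1-1/(8T)$ there are at least $\mu h/2$ free points.
\end{lem}

\begin{proof}
By $(*)$ and (d), the traps involved stay away from the cut. Each of them has the form $X(d)+d-1-wk'$, where $k'$ is the current size and $0\leq w\leq1+1/\eps$. It thus moves by at most $2/\eps$ per insertion. Ordinary cards have no partner, and $4r/\eps\leq\ell/2$. So, for fixed $i$ and $a$, the traps $z_i(d)$ of the ordinary threats with $d\in I_a$ are more than $\ell/2$ apart.

This has two consequences. First, the probability $b_a(y)$ that $I_a$ blocks $y$ is at most $2(r+1)/\ell\leq\eps/2$. Second, the number $t_a$ of ordinary threats coming from $I_a$ is at most $3rh/\ell$.

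For a given $\xi$, a threat blocks at most one point. Since $Q$ is light,
\[\sum_{y\in Q^\circ}\sum_ab_a(y)\leq\sum_at_a\leq h(U+\eps r)\leq2rh.\]
Let $Y$ be the number of free points. The $\xi_a$ are independent, so Jensen's inequality gives
\[\E Y=\sum_{y\in Q^\circ}\prod_a(1-b_a(y))\geq\sum_{y\in Q^\circ}\e^{-(1+\eps)\sum_ab_a(y)}\geq\mu|Q^\circ|.\]
Changing $\xi_a$ changes $Y$ by at most $t_a$, and $\sum_at_a^2\leq6r^2h^2/\ell$. McDiarmid's inequality with $x=\mu h/3$ yields
\[\PP(Y<\mu h/2)\leq\exp\Big(-\frac{\ell\,\e^{-4r}}{27r^2}\Big)\leq\frac1{8\ell^8}\]
for large $\ell$.
\end{proof}

A plan \textbf{succeeds} for $\xi$ if the conclusion of Lemma~\ref{lem:free} holds for all its blocks. Each plan fails with probability at most $1/8$. For each $P$, the probability that more than half of its plans fail is then at most $1/4$. We can therefore fix $\xi$ such that, for at least three quarters of the points $P\in Z^*$, at least half of the plans succeed. We call these points \textbf{favourable}.

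\subsubsection{Counting the legal batches}

We first choose the shifting cards, following the route $\xi$ and ending at a favourable point. At each step the deck has at most $\delta n/10$ cards less than or equal to $W/2$. Each of them excludes at most two landing points, one through its value and one through its trap. So there are at least $\delta n/2$ choices at each step, including the last one. We then choose a successful plan.

We now realise this plan block by block. The real pointer will always exceed the reference pointer by an amount in $[0,h)$. This is clear after a steering card, and it persists during a block by (d). In particular, the value of a steering card is within $h$ of the reference amount $c$, so it lies in $(W/2,W]$. Denote by $y_1,\dots,y_q$ the landing points of the steering cards of the current block. We choose them in the order $y_1,\dots,y_{q-2},y_q,y_{q-1}$.

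\emph{Choice of $y_1,\dots,y_{q-2}$.} By (a), (b) and $(*)$, each of these has at least $h-h/8-h/8-O(1)\geq h/2$ values giving a legal insertion of an unused card.

\emph{Choice of $y_q$.} We take $y_q$ among the free points. The real pointers after the last steering card and after $v_1,\dots,v_{r'}$ are then $P_i+(y_q-P_0)$, for $0\leq i\leq r'$. We examine the cards which could make one of these $r'+1$ insertions illegal.
\begin{itemize}
\item An old card can do so only through a threat to $Q$, by $(*)$ and because $y_q\in Q^\circ$.
\item Let $d\in I_a$ be ordinary, with coordinate in $D$ at distance more than $2h$ from $P_0,\dots,P_{r'-1}$. Every steering card and every card of a block, up to $v_{r'}$, is placed on the same side of $d$ in the real run as in the reference run. So the real trap of $d$ is $z_i(d)+\xi_a$. It is avoided, by the definition \eqref{eq:block} of a free point.
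\item The other threats are exceptional or come from at most $r$ segments. Their number is at most $\tau h+3r^2h/\ell\leq2\tau h$. Given $y_1,\dots,y_{q-2}$, the real trap involved in such a threat takes at most $r+2$ values as $y_{q-1}$ and $y_q$ vary. We avoid all of them by excluding at most $2(r+2)\tau h\leq\mu h/10$ values of $y_q$.
\item By $(*)$, the new cards already inserted exclude $O(1)$ values of $y_q$.
\item The last steering card and the cards of the block cannot interfere with later cards of the block, by $(*)$ and non-resonance.
\end{itemize}
At least $\mu h/4$ values of $y_q$ remain. Only the $(q-1)$-th steering card has not been considered.

\emph{Choice of $y_{q-1}$.} As before, at most $h/4+O(1)$ values fail to give a legal insertion of an unused card. By (a) for the last cell, at most $h/8+O(1)$ values make the last steering card equal to a card already used. By $(*)$, only $O(1)$ values let the trap of the $(q-1)$-th steering card meet one of the next $r'+1$ pointers. At least $h/2$ values remain.

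Different choices give different sequences of cards. By \eqref{eq:plans}, the number of legal batches is at least
\[\Big(\frac{\delta n}2\Big)^S\cdot\frac12\prod_{\text{blocks}}\left[\Big(\frac{\eps^2n}{50h}\Big)^q\Big(\frac h2\Big)^{q-1}\frac{\mu h}4\right]
\geq\Big(\frac{\delta n}4\Big)^S\prod_{\text{blocks}}\left[\Big(\frac{\eps^2n}{200}\Big)^q\mu\right].\]
Each factor of the last product is at least $n^q\e^{-U-4\eps r}$, which proves the proposition. \qed

\section{Counting winning decks. Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $\mathcal A$ be the family of sequences given by Lemma~\ref{lem:open}. After a sequence of $\mathcal A$, there remain $N:=n-k_*-\lfloor W\rfloor$ cards larger than $W$. Let $v=(v_1,\dots,v_N)$ be an ordering of them. Choose $N_0\in[n^{3/4},n^{3/4}+r)$ such that $r$ divides $N-N_0$. We cut $v$ into $N_0$ blocks of length $1$ followed by blocks of length $r$. We insert these blocks in batches of $T$ blocks, the last batch being possibly shorter.

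There are at most $2n/r$ blocks and at most $3n/(rT)$ batches. So at most $3Sn/(rT)=\beta n/\ell^5\leq\delta n/11$ shifting cards are needed, and the total number $s$ of reserve cards needed is at most $\beta n$. The assumptions of Proposition~\ref{prop:batch} on the reserve therefore always hold. The number $s$ and the size of the deck before each block are fixed in advance. We call $v$ non-resonant if all its blocks are.

Set
\[R_j:=\#\{i<j:\ v_i<v_j\},\qquad\omega(v):=\exp\Big(-\sum_{j=1}^N\frac{R_j}{j}\Big).\]
For a uniform ordering, the relative ranks $R_j$ are independent and uniform (see R\'enyi \cite{R}). This is where the constant $1-1/\e$ comes from.

\begin{lem}\label{lem:ranks}
\[\sum_{v\text{ non-resonant}}\omega(v)\geq N!\,(1-1/\e)^N\,\e^{-o(n)}.\]
\end{lem}

\begin{proof}
Choose $v_N,v_{N-1},\dots,v_{N_0+1}$ in this order. The $j$ cards available for $v_j$ give the values $R_j=0,\dots,j-1$, and
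\[\sum_{i=0}^{j-1}\e^{-i/j}\geq j\int_0^1\e^{-x}\,\mathrm{d}x=j(1-1/\e).\]
Non-resonance of the sums starting at $v_j$ excludes $O(\sqrt n)$ cards. These choices thus have total weight at least
\[\prod_{j=N_0+1}^N\big(j(1-1/\e)-O(\sqrt n)\big)=N!\,(1-1/\e)^N\e^{-o(n)}.\]
It remains to assign the other $N_0$ cards to the blocks of length $1$. Each card is resonant for $O(\sqrt n)$ of these blocks, and each of these blocks for $O(\sqrt n)$ cards. A bipartite graph with $N_0$ vertices on each side and all degrees at least $N_0/2$ has a perfect matching, by Hall's theorem. So a non-resonant assignment exists, and it costs a factor at least $\e^{-N_0}$ in $\omega$.
\end{proof}

Consider the following random construction. Choose a uniform sequence of $\mathcal A$, then a uniform ordering $v$, and stop if $v$ is resonant. Otherwise, before each batch, stop if the current deck is not regular. If it is regular, choose a legal batch uniformly at random.

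We first bound the probability of meeting a deck which is not regular. Consider a legal sequence of length $k$ which ends just before a batch. Suppose that it contains $j$ cards of $v$ and $s'$ reserve cards, so that $k=k_*+j+s'$. We have $|\mathcal A|\geq n^{k_*}\e^{-n}$ and $N!/(N-j)!\geq(N/\e)^j\geq n^j\e^{-2n}$. In Proposition~\ref{prop:batch}, the product of the factors $(\delta/4)^S\e^{-4\eps rt}$ over all the batches is at least $\e^{-9\eps n}$, and each card of $v$ contributes a further factor at least $\e^{-1}$. Hence the construction produces the given sequence with probability at most
\[n^{-k_*}\e^{n}\cdot n^{-j}\e^{2n}\cdot n^{-s'}\e^{2n}=\e^{5n}n^{-k}.\]
A deck comes from at most one legal sequence. By Lemma~\ref{lem:regular}, the probability of ever meeting a deck which is not regular is at most $n\e^{-5n}$.

Let $\mathcal G$ be the event that all the batches are completed. Since $\omega\leq1$, Lemma~\ref{lem:ranks} gives
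\begin{equation}\label{eq:mean}
\E\big(\omega(v)\mathbf 1_{\mathcal G}\big)\geq(1-1/\e)^N\e^{-o(n)}-n\e^{-5n}\geq(1-1/\e)^N\e^{-o(n)}.
\end{equation}

Next, let $D$ be the deck just before the batch containing $v_j$. Its size is at least $j+\eps n/2$, and it has at most $R_j+2\eps n$ cards smaller than $v_j$. The sums in Proposition~\ref{prop:batch}, added over all the batches, are therefore at most
\[\sum_{j=1}^N\frac{R_j}j+\sum_{j=1}^N\frac{2\eps n}{j+\eps n/2}\leq\sum_{j=1}^N\frac{R_j}j+C\eps_*n .\]
So each outcome in $\mathcal G$ has probability at most
\[\big(|\mathcal A|\,N!\,n^s\,\omega(v)\,\e^{-C\eps_*n}\big)^{-1}.\]
By \eqref{eq:mean} and Lemma~\ref{lem:open}, the number of these outcomes is at least
\[N!\,n^{k_*+s}\,(1-1/\e)^N\,\e^{-C\eps_*n}.\]

These outcomes are distinct legal sequences. Since $s\leq\beta n\leq W/200$, Lemma~\ref{lem:close} applies to each of them, with $M=\lfloor W\rfloor-s$. As $k_*+s+M=n-N$ and $N!\,n^{n-N}\geq n!$, we obtain
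\[p_n\geq(1-1/\e)^n\,\e^{-C\eps_*n}\]
for all large $n$. The constant $C$ is absolute and $\eps_*\to0$ as $\eps\to0$, so the theorem follows. \qed

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:open}}

Start with the cards $n,n-1,n-2$. For $b\geq2$, divide the insertions which bring the size to some $k\in[2^b,2^{b+1})$ into four groups of $2^{b-2}$ consecutive insertions. Give each group its own interval of $2^b$ values, placed just below the values given to the earlier groups. Up to the size $k_*$, this uses at most $8k_*+3$ values, all larger than $W$.

Only the earlier cards of the same group can prevent an insertion. Each of them excludes its own value and, by \eqref{eq:legal}, at most one other value, since the interval has length at most $k$. At least $2^{b-1}\geq k/4$ choices remain. The number of legal sequences is thus at least $k_*!\,4^{-k_*}\geq(\eps n/11)^{k_*}$. \qed

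\subsection*{Proof of Lemma~\ref{lem:close}}

We proceed in stages indexed by $a=W,W/2,W/4,\dots$, as long as $a>n^{1/3}$. Stage $a$ inserts all the missing cards of $(a/2,a]$, called \textbf{targets}. It also inserts at most $a/25$ cards of $(a/4,a/2]$, called \textbf{helpers}. The deck always has more than $n/2$ cards.

We claim that during stage $a$, any $2a$ consecutive positions contain at most $a/50$ cards less than or equal to $a$. Such cards were either present at the outset, or inserted during this stage or the previous one. Those present at the outset exist only if $a\geq W/2$, and they number at most $a/100$.

The two stages comprise at most $2a$ insertions, with values in $(a/4,2a]$. Divide them into at most $32a^2/n+1$ groups of at most $\lfloor n/(8a)\rfloor$ consecutive insertions. Let $d,d'$ be in the same group, with $d'$ inserted at least nine steps after $d$. Just before $d'$ is inserted, $\pi(d)$ is the sum of the values inserted from $d$ onwards, and so lies in $(2a,n/4]$. Both arcs between $d$ and $d'$ then have length more than $2a$, and later insertions do not shorten them. Hence each group contributes at most nine cards. The total contribution is at most $288a^2/n+9\leq a/100$, which proves the claim.

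Let the next insertion bring the size to $k$. By \eqref{eq:legal}, inserting $c\leq a$ is illegal only if $\pi(d)=k-(c-d)$ for some $d<c$. By the claim, this excludes at most $a/50$ values of $c$. So, while $i>a/25$ targets remain, at least $i/2$ of them can be legally inserted.

When $i\leq a/25$ targets remain, choose any of them, say $v$, and precede it by a helper $c$. The insertion of $v$ is illegal only if some card $d<v$ is at position $k+1-(v-d)$ after the insertion of $c$. This card is not $c$, which is at position $c$. Its previous position was therefore $k+1-(v-d)-c>k-2a$. By the claim, this excludes at most $a/50$ further values of $c$. The number of suitable helpers is at least
\[\frac a4-1-\frac a{100}-\frac a{25}-\frac{2a}{50}\geq\frac a8 .\]

Suppose that stage $a$ has $g$ targets and $g'$ helpers. These numbers do not depend on the choices made. Since $g!\geq(2a)^g\e^{-2a}$ and $g+g'\leq a$, the stage can be carried out in at least
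\[g!\,2^{-g}(a/8)^{g'}\geq a^{g+g'}\e^{-3a}\geq n^{g+g'}\exp\big(-a\log(n/a)-3a\big)\]
ways. The sum of $a\log(n/a)+3a$ over all the stages is at most $C\eps_*n$.

After the last stage, all the missing cards are at most $n^{1/3}$, and we insert them in any order. Every card of the deck which is at most $n^{1/3}$ was inserted during the last stage or later. Its position is thus at most $4n^{2/3}$, so these insertions are legal. Using a single order loses a factor at most $n^{n^{1/3}}=\e^{o(n)}$, and the lemma follows. \qed

\end{document}
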